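\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Rb}{\RR_\infty}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tp}{\top}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{When is the tropical orthogonal group a monoid?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tropicalisation of the orthogonal group $\OO_n$ is
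closed under min-plus matrix multiplication if and only if $n \leq 4$.
For $n \geq 5$, products of two elements already fill a set of dimension
larger than $\binom{n}{2}$, and for large $n$ closure fails even for zero
patterns of real orthogonal matrices. We also show that the non-negative
part of this tropical variety exceeds the row permutations of the lossy
gossip monoid for all $n \geq 4$, and that the spherical complex of that
monoid has non-trivial homology for $n=128$ and infinitely many other
$n$. This settles three questions of Brouwer, Draisma, and Frenk.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $t$ be a very small number, and compose a rotation of three-space
through the angle $t^2$ about one coordinate axis with a rotation through
the angle $t^3$ about another. Suppose that we only care about orders of
magnitude, so that we replace each matrix entry by the exponent of its
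leading power of $t$, and each zero by $\infty$. The computation then reads
\[
\begin{bmatrix} 0&2&\infty\\ 2&0&\infty\\ \infty&\infty&0 \end{bmatrix}
\odot
\begin{bmatrix} 0&\infty&\infty\\ \infty&0&3\\ \infty&3&0 \end{bmatrix}
=
\begin{bmatrix} 0&2&5\\ 2&0&3\\ \infty&3&0 \end{bmatrix},
\]
where $(A \odot B)_{rs}:=\min_k (a_{rk}+b_{ks})$ is the {\em tropical}
matrix product. This shortcut ignores cancellation, and it gives the wrong
answer when we compose a rotation with its inverse. But in that example
the wrong answer still lists the orders of magnitude of {\em some}
orthogonal matrix. Is this always so? The arrays of exponents of complex
matrices $g(t)$ with $g^\tp g=I$ form the {\em tropical orthogonal group}
$\Trop(\OO_n)$, so we are asking whether $\Trop(\OO_n)$ is a monoid.

The question is due to Brouwer, Draisma, and Frenk
\cite[Question~9.4]{BDF}, who met it in the study of gossip. Write
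$C_{kl}(a)$, for $a \in [0,\infty]$, for the matrix with zero diagonal,
entries $a$ at $(k,l)$ and $(l,k)$, and $\infty$ elsewhere. It models a
phone call with loss $a$ between gossipers $k$ and $l$, and the two
factors above are of this form. These {\em calls} generate the {\em lossy
gossip monoid} $G_n$, whose finite elements are the tropical products of
distance matrices. The main theorem of \cite{BDF} is that $G_n$ is a
polyhedral fan of dimension only $\binom{n}{2}$, and the reason is that
$G_n \subseteq \Trop(\OO_n)$. A monoid structure on $\Trop(\OO_n)$ would
explain this inclusion. It was verified in \cite{BDF} for $n \leq 3$, by
computer for $n=3$, while $\Trop(\OO_4)$ was out of computational reach.
Our main result gives the complete answer.

\begin{thm} \label{thm:main}
The set $\Trop(\OO_n)$ is a monoid under tropical matrix multiplication if
and only if $n \leq 4$. For $n \geq 5$ the set
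$\{A \odot B \mid A,B \in \Trop(\OO_n)\}$ contains a polytope of dimension
$\binom{n}{2}+1$.
\end{thm}

So for $n \geq 5$ no monoid of dimension $\binom{n}{2}$ contains
$\Trop(\OO_n)$. The harder half of the theorem is the case $n=4$. Neither
half uses a computer.

Tropicalisation depends on coordinates, and one may wonder how special the
sum of squares is. We can treat all the usual normal forms.

\begin{thm} \label{thm:forms}
The tropicalisation of the orthogonal group of the quadratic form
$x_1^2+\cdots+x_m^2+2y_1z_1+\cdots+2y_hz_h$ is a monoid if and only if
either $m \leq 1$, or $h=0$ and $m \leq 4$.
\end{thm}

Our five-dimensional counterexample uses complex numbers and negative
exponents. In higher dimensions neither is needed. The {\em pattern} of a
matrix is obtained by replacing its non-zero entries by $0$ and its zero
entries by $\infty$. On patterns, $\odot$ is the Boolean matrix product.

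\begin{thm} \label{thm:patterns}
For every $n \geq 99$ there are two real orthogonal $n \times n$ matrices
such that the product of their patterns is not the pattern of an
orthogonal matrix over any field.
\end{thm}

In particular, the non-negative part
$\Trop(\OO_n) \cap [0,\infty]^{n \times n}$ is not a monoid for large $n$.
Question~9.5 of \cite{BDF} asks whether this part equals
$\Sym(n) \cdot G_n$, as it does for $n \leq 3$. A short argument
(Proposition~\ref{prop:nonneg}) shows that it does not for any $n \geq 4$.

Our last result is about the shape of $G_n$ itself. Let $\Sigma_n$ be the
intersection of $G_n$ with the unit sphere in $\RR^{n \times n}$. Its
reduced homology vanishes for $n=3,4$, and \cite[Remark~5.2]{BDF} raises
the question whether this continues.

\begin{thm} \label{thm:homology}
Let $p$ be a prime, and let $n=p^{j+3k}$ with integers $1 \leq j<k$. Then
$\Sigma_n$ has non-zero reduced homology with coefficients in $\FF_p$, and
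hence with integer coefficients. In particular, $\Sigma_{128}$ is not
acyclic.
\end{thm}

Work on gossip monoids after \cite{BDF} has dealt with the complexity of
membership \cite{FJK} and with semigroup identities \cite{JF}. The
tropical orthogonal groups of \cite{GKUZ} are different objects from ours:
they consist of tropically invertible matrices. We know of no earlier
progress on the three questions answered here. The conjectures of
\cite{BDF} on purity and on lengths of elements are not addressed in this
paper.

The paper is laid out as follows. Section~\ref{sec:Prel} fixes notation.
In Section~\ref{sec:Tidy} we isolate a class of orthogonal matrices that
can be multiplied without cancellation. In Section~\ref{sec:Four} we show
that their valuations are dense in $\Trop(\OO_4)$, and
Section~\ref{sec:Five} completes the proof of Theorem~\ref{thm:main}.
Theorems~\ref{thm:forms}, \ref{thm:patterns}, and~\ref{thm:homology} are
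proved in Sections~\ref{sec:Other}, \ref{sec:Patterns},
and~\ref{sec:Homology}, respectively. Section~\ref{sec:Open} lists some
questions that remain.

\section{Preliminaries} \label{sec:Prel}

Let $K$ be the field of Hahn series in $t$ with complex coefficients and
real exponents. It is algebraically closed, and its valuation $v$ maps
onto $\Rb:=(-\infty,\infty]$. We apply $v$ to matrices entrywise, so that
$v(gh) \geq v(g) \odot v(h)$. We put $|x|:=e^{-v(x)}$, and for non-zero
$x,y$ we write $x \sim y$ if they have the same leading term. We write
$\ii$ for $\sqrt{-1}$. Note that $\odot$ is continuous on
$\Rb^{n \times n}$.

We need two standard facts; see \cite{BG} and
\cite[Chapter~3 and Section~6.2]{MS}. First, if $X$ is a closed subvariety
of affine $N$-space defined over $\CC$, then $\Trop(X)=v(X(K))$, and this
set is closed in $\Rb^N$. Second, if $X$ is an irreducible closed
subvariety of dimension $d$ of a torus, again defined over $\CC$, then
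$v(X(K))$ is the support of a rational polyhedral fan that is pure of
dimension $d$.

The set $\Trop(\OO_n)$ is stable under transposition and under permuting
rows or columns. For $g \in \OO_n(K)$ let $\Gamma(g) \subseteq \RR$ be the
$\QQ$-span of the finite entries of $v(g)$. We call its dimension the
{\em rational rank} of $g$.

\begin{lm} \label{lm:generic}
If $A \in \Trop(\OO_n)$ has exactly $m$ infinite entries, then $A$ is a
limit of matrices $v(g)$, where $g \in \OO_n(K)$ has its zeroes in exactly
those $m$ positions and has rational rank at least $\binom{n}{2}-m$.
\end{lm}

\begin{proof}
The orthogonal matrices with exactly these zeroes form a closed subvariety
of a torus. It is open in a subvariety of $\OO_n$ cut out by $m$
equations, so each of its components has dimension at least
$\binom{n}{2}-m$. Hence $A$ lies in a rational cone of some dimension
$d \geq \binom{n}{2}-m$ in its tropicalisation. In such a cone the points
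whose coordinates span a $d$-dimensional space over $\QQ$ are dense.
\end{proof}

Fix two columns $k,l$ of $g \in \OO_n(K)$. For each row $r$ we set
\[ x_r:=g_{rk}+\ii g_{rl} \quad\text{and}\quad y_r:=g_{rk}-\ii g_{rl}. \]
Then $\max(|x_r|,|y_r|)=\max(|g_{rk}|,|g_{rl}|)$ and
\begin{equation} \label{eq:xy}
g_{rk}g_{sk}+g_{rl}g_{sl}=\tfrac12 (x_ry_s+x_sy_r), \qquad
g_{rk}g_{sl}-g_{rl}g_{sk}=\tfrac{\ii}{2} (x_ry_s-x_sy_r).
\end{equation}
A row with $(x_r,y_r) \neq (0,0)$ has one of three {\em types} at $(k,l)$:
it is {\em positive} if $|x_r|>|y_r|$, {\em negative} if $|x_r|<|y_r|$,
and {\em neutral} otherwise. Thus positive means $g_{rk} \sim \ii g_{rl}$
and negative means $g_{rk} \sim -\ii g_{rl}$. Interchanging $k$ and $l$
interchanges these two types.

\begin{lm} \label{lm:sametype}
If the supports of distinct rows $r,s$ intersect in exactly $\{k,l\}$,
then $(x_s,y_s)$ is a multiple of $(x_r,-y_r)$. In particular, the two
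rows have the same type at $(k,l)$.
\end{lm}

\begin{proof}
The rows are perpendicular, so $x_ry_s+x_sy_r=0$ by \eqref{eq:xy}.
\end{proof}

Multiplying $g$ on the right by a rotation of the $(k,l)$-plane replaces
each $(x_r,y_r)$ by $(\lambda x_r,\lambda^{-1}y_r)$, and every
$\lambda \in K^*$ occurs. If $v(\lambda)=\pm b$ with $b>0$, then the
valuation of the rotation has entries $-b$ throughout the block
$\{k,l\} \times \{k,l\}$ and agrees with the tropical identity matrix
elsewhere. We denote this matrix by $N_{kl}(b)$ and call it a {\em boost}.
Calls are valuations of rotations, too, and the following lemma is in
essence the argument of \cite[Proposition~7.3]{BDF}.

\begin{lm} \label{lm:calls}
The set $\Trop(\OO_n)$ is stable under left and right multiplication by
calls. Its elements with finite entries are dense in it.
\end{lm}

\begin{proof}
Let $g \in \OO_n(K)$, take $a>0$ outside $\Gamma(g)$, and let $R$ be the
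rotation of the $(k,l)$-plane with sine $t^a$ and cosine $\sim 1$. Each
entry in columns $k,l$ of $gR$ is a sum of two terms, whose valuations
differ unless both terms vanish. So $v(gR)=v(g) \odot C_{kl}(a)$. The
remaining values of $a$ follow by taking limits, and left multiplication
follows by transposing. Finally, multiplying $v(g)$ by all $\binom n2$
calls with loss $a$ gives a finite matrix, which tends to $v(g)$ as
$a \to \infty$.
\end{proof}

\section{Tidy matrices} \label{sec:Tidy}

A {\em tie} in $g \in \OO_n(K)$ is a pair of non-zero entries in the same
row with the same absolute value. We call $g$ {\em tidy} if there is a set
$M$ of pairwise disjoint ordered pairs of columns such that every tie
consists of two entries $g_{rk},g_{rl}$ with $(k,l) \in M$ and
$g_{rk} \sim \ii g_{rl}$. Tidiness is not affected by permuting rows or
columns or by changing their signs. Let $T_n \subseteq \Trop(\OO_n)$ be
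the closure of the set of valuations of tidy matrices.

\begin{lm} \label{lm:product}
If $A$ and $B^\tp$ lie in $T_n$, then $A \odot B \in \Trop(\OO_n)$.
\end{lm}

\begin{proof}
By continuity we may take $A=v(g)$ and $B=v(h)$ with $g$ and $h^\tp$ tidy.
For $\theta>0$ the automorphism $t \mapsto t^\theta$ of $K$ preserves
tidiness and multiplies valuations by $\theta$. Applying it to $h$ with a
generic $\theta$ close to $1$, and using continuity once more, we may
assume that an equality $a_{rk}+b_{ks}=a_{rl}+b_{ls}<\infty$ holds only
when $a_{rk}=a_{rl}$ and $b_{ks}=b_{ls}$.

Two non-zero terms $g_{rk}h_{ks}$ and $g_{rl}h_{ls}$ can now have the same
absolute value only if $\{k,l\}$ is one of the chosen pairs for both $g$
and $h^\tp$. Their quotient then has leading term
$(\pm \ii)(\pm \ii)=:\epsilon_{kl} \in \{\pm 1\}$, which does not depend
on $r$ and $s$. As these pairs are disjoint, no three terms of an entry
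have the same non-zero absolute value, and there is a diagonal sign matrix
$d$ with $d_k/d_l=\epsilon_{kl}$ for all of the pairs. No leading terms
cancel in $gdh$, so $v(gdh)=A \odot B$.
\end{proof}

\begin{lm} \label{lm:stable}
The set $T_n$ is stable under right multiplication by calls and boosts.
\end{lm}

\begin{proof}
It suffices to multiply $v(g)$, with $g$ tidy, by $C_{kl}(a)$ or
$N_{kl}(b)$ with $a,b>0$ outside $\Gamma(g)$.

For the call, take $gR$ as in the proof of Lemma~\ref{lm:calls}. Since
$a>0$, in each row at most one entry changes its leading term, and its new
valuation lies outside $\Gamma(g)$. So every tie of $gR$ is a tie of $g$
with the same leading terms, and $gR$ is tidy.

For the boost, note that a tidy matrix cannot have both a positive and a
negative row at $(k,l)$. We may therefore assume that $|x_r| \geq |y_r|$
for all $r$. Rotating with $\lambda=t^{-b}$ gives a matrix with valuation
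$v(g) \odot N_{kl}(b)$ in which every row with $x_r \neq 0$ is positive at
$(k,l)$. The non-zero entries in its columns $k,l$ have valuations outside
$\Gamma(g)$. So this matrix is tidy: remove from $M$ the pairs that meet
$\{k,l\}$, and add $(k,l)$.
\end{proof}

Since the identity matrix is tidy, the inclusion
$G_n \subseteq \Trop(\OO_n)$ extends as follows.

\begin{cor}
For every $n$, the monoid generated by all calls and boosts is contained
in $\Trop(\OO_n)$.
\end{cor}

Next we split off calls and boosts. Two columns $k,l$ with the same
support are {\em mixed} if no row is neutral at $(k,l)$, while both
positive and negative rows occur.

\begin{lm} \label{lm:peel}
Suppose that columns $k,l$ of $g \in \OO_n(K)$ have the same support and
are not mixed. Then $v(g)=v(g') \odot E$, where $g' \in \OO_n(K)$ has more
zeroes than $g$ and $E$ is a call or a boost.
\end{lm}

\begin{proof}
As the supports agree, rotating the two columns preserves all zeroes of
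$g$.

First suppose that there is a neutral row. Let $a$ be the maximum of
$|v(g_{rk})-v(g_{rl})|$, with the ordinary absolute value, over the common
support. Then $v(g) \odot C_{kl}(a)=v(g)$. In positive and negative rows
the difference is zero, so the maximum is attained in a neutral row $r$.
There we have
$|g_{rk}^2+g_{rl}^2|=|x_ry_r|=\max(|g_{rk}|,|g_{rl}|)^2$. Hence, dividing
$g_{rk}$ and $g_{rl}$ by a square root of $g_{rk}^2+g_{rl}^2$, we obtain
up to sign the entries of a rotation $R$ with $v(R)=v(R^{-1})=C_{kl}(a)$
that clears the smaller of these two entries (either one if $a=0$). For
$g':=gR$ we have $v(g') \geq v(g) \odot C_{kl}(a)=v(g)$, and so
\[ v(g) \geq v(g') \odot C_{kl}(a) \geq v(g) \odot C_{kl}(a)=v(g). \]

If no row is neutral, then we may assume that all rows in the support are
positive. Not all $y_r$ vanish, because $g$ is invertible. Let $2b>0$ be
the minimum of $v(y_r)-v(x_r)$ over the support, and rotate with
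$\lambda=t^b$. The resulting matrix $g''$ has a neutral row and no
negative rows, and hence $v(g)=v(g'') \odot N_{kl}(b)$. If $g''$ has more
zeroes than $g$, we are done. Otherwise we apply the first case to $g''$
and use that $C_{kl}(a) \odot N_{kl}(b)=N_{kl}(b)$.
\end{proof}

\section{Four dimensions} \label{sec:Four}

We will prove that $T_4=\Trop(\OO_4)$ by applying Lemma~\ref{lm:peel}
repeatedly. This can only get stuck at a monomial matrix, or at a matrix
with two, three, or four zeroes in distinct rows and columns. The next
three lemmas handle the latter cases.

\begin{lm} \label{lm:two}
Let $g \in \OO_4(K)$ have zeroes exactly at $(1,2)$ and $(2,1)$. If its
rational rank is at least $4$, then columns $3,4$ are not mixed.
\end{lm}

\begin{proof}
Suppose that they are mixed, and write $v(g)=(a_{rs})$. Then
$a_{r3}=a_{r4}=:e_r$ for all $r$. Rows $1,2$ have the same type at $(3,4)$
by Lemma~\ref{lm:sametype}, and we may assume that row $3$ has the
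opposite type.

For rows $r,s$ of opposite types, both expressions in \eqref{eq:xy} have
valuation $e_r+e_s$. The first equals $-g_{r1}g_{s1}-g_{r2}g_{s2}$. The
second is a minor of an orthogonal matrix, so by Jacobi's identity it
equals the complementary minor up to sign. For $(r,s)=(1,3)$ and $(2,3)$
this gives
\begin{equation} \label{eq:rel}
e_1+e_3=a_{11}+a_{31}=a_{22}+a_{41}, \qquad
e_2+e_3=a_{22}+a_{32}=a_{11}+a_{42}.
\end{equation}
Row $4$ is opposite either to row $1$, in which case
$e_1+e_4=a_{11}+a_{41}$, or to row $3$, in which case
$e_3+e_4=a_{11}+a_{22}$. It follows that $\Gamma(g)$ is spanned by
\[ a_{11}, \quad f_1:=\min(a_{31},a_{41}), \quad a_{22}, \quad
f_2:=\min(a_{32},a_{42}), \quad e_3. \]
We show that these five numbers span a space of dimension at most $3$.

If $a_{11} \neq a_{22}$, then \eqref{eq:rel} gives $a_{3k} \neq a_{4k}$
for $k=1,2$, so that $1-g_{kk}^2=g_{3k}^2+g_{4k}^2$ has valuation $2f_k$.
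But for any $z \in K \setminus \{0,\pm 1\}$ the numbers $v(z)$ and
$v(1-z^2)$ are linearly dependent over $\QQ$. So each of the two pairs
$(a_{kk},f_k)$ contributes at most one dimension.

If $a_{11}=a_{22}=0$, the claim is clear. Finally, if
$a_{11}=a_{22} \neq 0$, then $x_1y_1=1-g_{11}^2$ and $x_2y_2=1-g_{22}^2$
are non-zero with the same absolute value. By Lemma~\ref{lm:sametype} this
implies $e_1=e_2$, and then $f_1=f_2$ by \eqref{eq:rel}.
\end{proof}

For the other two cases we use the classical fact that every element of
$\mathrm{SO}_4(K)$ is of the form $x \mapsto pxq$, where $p$ and $q$ are
quaternions with coefficients in $K$. By changing the sign of a row we can
always arrange that $\det g=1$. We index the standard quaternion basis by
$0,1,2,3$, and regard this index set as a Klein four-group with neutral
element $0$. Then $g_{rs}$ is a signed sum of the four products $p_kq_l$
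with $k+l=r+s$. In particular,
\[ g_{00}=p_0q_0-p_1q_1-p_2q_2-p_3q_3, \qquad
g_{11}=p_0q_0-p_1q_1+p_2q_2+p_3q_3, \]
and all such formulas may be shifted along the cycle $(1\,2\,3)$. So if
$g_{11}=g_{22}=g_{33}=0$, then
\begin{equation} \label{eq:pq}
p_0q_0=-p_1q_1=-p_2q_2=-p_3q_3=g_{00}/4.
\end{equation}
The variety obtained for $g_{00}=0$ is studied in detail in \cite{BrGe}.

\begin{lm} \label{lm:fourzeroes}
Let $g \in \OO_4(K)$ have zeroes exactly on the diagonal. If its rational
rank is at least $2$, then $g$ is tidy.
\end{lm}

\begin{proof}
By \eqref{eq:pq} the supports of $p$ and $q$ are disjoint. If both had at
most two elements, then $k+l$ would take at most two values on them, and
each row would have at most two non-zero entries. So the supports have
sizes $1$ and $3$. Hence $g_{rs}=\pm \alpha_{r+s}$, where $\alpha_0=0$ and
$\alpha_1^2+\alpha_2^2+\alpha_3^2=1$.

Suppose that there is a tie, say $|\alpha_1|=|\alpha_2|$. By the rank
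assumption the numbers $|\alpha_1|,|\alpha_3|,1$ are distinct, so the
equation forces $\alpha_1^2 \sim -\alpha_2^2$. The ties of $g$ lie in
columns $1,2$ of rows $0,3$ and in columns $0,3$ of rows $1,2$. In both
cases the two rows have the same type by Lemma~\ref{lm:sametype}.
\end{proof}

\begin{lm} \label{lm:threezeroes}
Let $g \in \OO_4(K)$ have zeroes exactly at $(1,1),(2,2),(3,3)$. If its
rational rank is at least $3$, then $g$ is tidy.
\end{lm}

\begin{proof}
By \eqref{eq:pq} all $p_k$ are non-zero. We may scale $p$ to
$(1,z_2z_3,z_1z_3,z_1z_2)$ with $z_k \in K^*$, and then
$q=(g_{00}/4)(1,-p_1^{-1},-p_2^{-1},-p_3^{-1})$. Put
$c_k:=(z_k+z_k^{-1})/2$ and $s_k:=(z_k-z_k^{-1})/2$, so that
$c_k^2-s_k^2=1$. Multiplying out gives
\[
g=g_{00}\begin{bmatrix}
1 & -c_2s_3 & -c_3s_1 & -c_1s_2\\
s_2c_3 & 0 & -s_1s_2 & c_1c_3\\
s_3c_1 & c_1c_2 & 0 & -s_2s_3\\
s_1c_2 & -s_1s_3 & c_2c_3 & 0
\end{bmatrix}.
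\]
All $c_k,s_k$ are non-zero, and since the rows are unit vectors we have
\[ g_{00}^{-2}=\nu:=(c_1c_2c_3)^2-(s_1s_2s_3)^2
=1+\sum_k s_k^2+\sum_{k<l}s_k^2s_l^2. \]
Set $\tau_k:=s_k^2/c_k^2$ and $\gamma_k:=v(c_ks_k)$. Each
$k \in \{1,2,3\}$ is of one of four {\em kinds}:
\[
\begin{array}{ll}
S: \ |s_k|<1 \text{ and } c_k^2 \sim 1; \qquad &
C: \ |c_k|<1 \text{ and } s_k^2 \sim -1;\\[2pt]
L: \ |c_k|=|s_k|>1 \text{ and } \tau_k \sim 1; \qquad &
U: \ |c_k|=|s_k|=1 \text{ and } \tau_k \not\sim 1.
\end{array}
\]
Both $v(c_k)$ and $v(s_k)$ are rational multiples of $\gamma_k$, and
$\gamma_k=0$ precisely for kind $U$. So $\Gamma(g)$ lies in the span of
$\gamma_1,\gamma_2,\gamma_3,v(\nu)$.

The quotients $g_{r1}/g_{r0}$ for $r=2,3,0$ are
\begin{equation} \label{eq:list1}
\rho:=c_2/s_3, \qquad -1/\rho, \qquad -c_2s_3=-s_3^2\rho,
\end{equation}
and the quotients $g_{r2}/g_{r3}$ for $r=0,1$ are
\begin{equation} \label{eq:list2}
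\rho':=\frac{s_1c_3}{c_1s_2}, \qquad \rho'':=-\frac{s_1s_2}{c_1c_3},
\qquad \text{with } \rho'\rho''=-\tau_1.
\end{equation}
The other four pairs of columns are obtained by cyclic shifts. Call a pair
of columns {\em good} if its quotients of absolute value $1$ are all
$\sim \ii$ or all $\sim -\ii$. We must show that the pairs containing a
tie are good and mutually disjoint. From the two lists we read off:
\begin{enumerate}
\item[(a)] if $c_2^2 \sim -s_3^2$ and $3$ is not of kind $U$, then
$\{0,1\}$ is good;
\item[(b)] if $c_3^2 \sim -s_2^2$ and $1$ is of kind $L$, then $\{2,3\}$
is good.
\end{enumerate}
In (a) we use that $|s_3|=1$ implies $s_3^2 \sim -1$.

{\em Case 1: $v(\nu)$ lies in the span of the $\gamma_k$.} Then the
$\gamma_k$ are linearly independent over $\QQ$. A quotient in
\eqref{eq:list1} can have absolute value $1$ only if $|c_2|=|s_3|=1$, that
is, if the kinds of $(1,2,3)$ are $(*,S,C)$, with $*$ arbitrary. Then (a)
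applies. A quotient in \eqref{eq:list2} can have absolute value $1$ only
if the kinds are $(L,C,S)$, and then (b) applies. The six cyclic shifts of
these two conditions exclude each other. So at most one pair contains
ties, and it is good.

In the remaining cases $v(\nu)$ is not in the span of the $\gamma_k$. Then
$\tau_1\tau_2\tau_3 \sim 1$, and the $\gamma_k$ span a space of dimension
at least $2$. The number of $k$ with $|\tau_k|=1$ is $0$, $1$, or $3$.

{\em Case 2: this number is $0$.} Only the kinds $S$ and $C$ occur, and
both do, so after a shift the kinds are $(*,S,C)$. We have a relation
$\pm\gamma_1+\gamma_2-\gamma_3=0$, so any two of the $\gamma_k$ are
independent. As in Case 1 it follows that $\{0,1\}$ is good and that
$\{0,2\}$ and $\{0,3\}$ contain no ties. Up to sign, the quotients for
$\{1,3\}$ are $(s_2/c_2)(c_1/s_3)^{\pm1}$, and those for $\{1,2\}$ are
$(s_3/c_3)(c_2/s_1)^{\pm1}$. Since $|s_3|=|c_2|=1$, their valuations are
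non-trivial combinations of at most two $\gamma_k$, so these pairs contain
no ties either. Finally, $\tau_2 \sim s_2^2$ and $\tau_3 \sim -c_3^{-2}$,
whence $(\rho'')^2 \sim -\tau_1\tau_2\tau_3 \sim -1$ and
$|\rho'|=|\tau_1| \neq 1$. So $\{2,3\}$ is good.

{\em Case 3: this number is $1$ or $3$.} We claim that, after a shift, the
kind $U$ does not occur, $1$ is of kind $L$, the number $\gamma_1$ is
independent of $\gamma_2=\gamma_3$, and
\begin{equation} \label{eq:both}
c_2^2 \sim -s_3^2, \qquad c_3^2 \sim -s_2^2.
\end{equation}

If only $\tau_1$ has absolute value $1$, then $2,3$ have the kinds $S,C$
in some order and $\gamma_2=\gamma_3$. So $\gamma_1$ is independent of
$\gamma_2$, and $1$ is of kind $L$. One relation in \eqref{eq:both} holds
by the definition of the kinds, and the other then follows from
$\tau_2\tau_3 \sim 1$.

If all $|\tau_k|=1$, then at least two indices are of kind $L$, and so is
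the third, because $\tau_1\tau_2\tau_3 \sim 1$. The largest terms in the
second expression for $\nu$ are then among the $s_k^2s_l^2$, and their
leading terms must cancel. The $|s_k|$ are not all equal, so there are
exactly two largest terms, and after a shift
$s_1^2s_2^2 \sim -s_1^2s_3^2$. As $c_k^2 \sim s_k^2$ for all $k$, the
claim follows.

Now $\{0,1\}$ and $\{2,3\}$ are good by (a) and (b). Every quotient for
one of the other four pairs has exactly one factor $c_1^{\pm1}$ or
$s_1^{\pm1}$, so its valuation lies outside $\QQ\gamma_2$. These pairs
therefore contain no ties.
\end{proof}

\begin{thm} \label{thm:four}
We have $T_4=\Trop(\OO_4)$. Consequently, $\Trop(\OO_n)$ is a monoid for
$n \leq 4$.
\end{thm}

\begin{proof}
We return to the indices $1,\ldots,4$, and prove $v(g) \in T_4$ by
downward induction on the number of zeroes of $g \in \OO_4(K)$. Monomial
matrices are tidy. By Lemmas~\ref{lm:peel} and~\ref{lm:stable} we are also
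done if two columns have the same support and are not mixed. This happens
in each of the following situations.
\begin{enumerate}
\item Three columns have the same support. They cannot be pairwise mixed,
because a product of two quotients $\sim \pm\ii$ is $\sim \pm 1$.
\item Some row $r$ has support $\{k,l\}$. By orthogonality, the support of
any other row contains both or neither of $k,l$. If it contains both, then
that row has the same type as row $r$ by Lemma~\ref{lm:sametype}.
\end{enumerate}

Assume that $g$ is not monomial and that neither situation occurs. If a
row had a single non-zero entry, then so would the corresponding column.
The complementary orthogonal $3 \times 3$ block would have one or three
non-zero entries in each row, so it would be monomial or free of zeroes.
Both are excluded. Hence every row of $g$ has at most one zero, and no
column has three.

Suppose that a column has two zeroes, say $g_{31}=g_{41}=0$. Then rows
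$1,2$ have the same support, by the transpose of the argument in (2).
Since (1) does not occur they have a zero, say $g_{12}=g_{22}=0$. By
Lemma~\ref{lm:sametype}, each of the rows $1,2$ has the same type at
$(3,4)$ as each of the rows $3,4$. So columns $3,4$ are not mixed, and we
are done.

Otherwise $g$ has $m$ zeroes in distinct rows and columns, and $m \geq 2$
since (1) does not occur. As $T_4$ is closed, Lemma~\ref{lm:generic}
allows us to assume that $g$ has rational rank at least $6-m$. After
permuting rows and columns, Lemma~\ref{lm:two} provides a pair of columns
that is not mixed if $m=2$, and Lemmas~\ref{lm:threezeroes}
and~\ref{lm:fourzeroes} show that $g$ is tidy if $m=3$ or $4$. This
completes the induction.

Since $\Trop(\OO_4)$ is stable under transposition, it is a monoid by
Lemma~\ref{lm:product}. Smaller $n$ follow because a block diagonal matrix
is orthogonal exactly when its blocks are.
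\end{proof}

\section{Five dimensions} \label{sec:Five}

From $n=5$ on, the valuation of a matrix can force two of its columns to
be mixed, and can do so on an open set.

\begin{ex} \label{ex:W}
Let $u:=(1,\ii)^\tp/\sqrt2$ and $\bar u:=(1,-\ii)^\tp/\sqrt2$, so that
$u \cdot u=\bar u \cdot \bar u=0$ and $u \cdot \bar u=1$. Let
$\one:=(1,1,1)^\tp$. The matrix
\[
\begin{bmatrix}
I_3 & t \one u^\tp\\
-u \one^\tp & t^{-1}u\bar u^\tp+t(\bar u-\frac32 u)u^\tp
\end{bmatrix}
\]
maps the basis vectors $(e_r,0)$, $(0,u)$, $(0,\bar u)$ to $(e_r,-u)$,
$(0,t^{-1}u)$, $t(\one,\bar u-\frac32 u)$. These have the same inner
products, so the matrix is orthogonal. Its valuation is
\[
W:=\begin{bmatrix}
0&\infty&\infty&1&1\\
\infty&0&\infty&1&1\\
\infty&\infty&0&1&1\\
0&0&0&-1&-1\\
0&0&0&-1&-1
\end{bmatrix}.
\]
We will see that $W \odot N_{45}(b) \notin \Trop(\OO_5)$ for small $b>0$.
\hfill $\diamondsuit$
\end{ex}

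Let $\Omega$ be the open neighbourhood of $W$ in which the six infinite
entries are only required to exceed $10$, and each of the other entries
may move by less than $0.1$.

\begin{lm} \label{lm:five}
Every $A \in \Trop(\OO_5) \cap \Omega$ has equal fourth and fifth columns
and satisfies $\ell(A):=a_{14}+a_{44}-a_{11}-a_{41}=0$.
\end{lm}

\begin{proof}
Write $A=v(g)$ and form $x_r,y_r$ for the columns $4,5$. For $r \leq 3$
the minimum of $v(x_r)$ and $v(y_r)$ lies in $(0.9,1.1)$. For distinct
$r,s \leq 3$, orthogonality of the rows shows that
$w_{rs}:=x_ry_s+x_sy_r$ has valuation greater than $9.9$. Interchanging
the two columns if necessary, we may assume that two of $x_1,x_2,x_3$, say
$x_r$ and $x_s$, have valuation less than $1.1$. If $j$ is the third
index, then the identity
\[ 2x_rx_sy_j=x_rw_{sj}+x_sw_{rj}-x_jw_{rs} \]
gives $v(y_j)>8$. Hence $v(x_j)<1.1$ as well, and the same identity shows
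that $y_1,y_2,y_3$ all have valuation greater than $8$. So the first three
rows are positive.

Now let $s \in \{4,5\}$. In the equation
\[ g_{11}g_{s1}+\tfrac12 x_1y_s
=-g_{12}g_{s2}-g_{13}g_{s3}-\tfrac12 x_sy_1 \]
the first term has valuation less than $0.2$, while the right-hand side
has valuation greater than $6$. Therefore
\[ v(x_1)+v(y_s)=a_{11}+a_{s1}, \]
and in particular $v(y_s)<-0.7$. As
$x_sy_s=1-g_{s1}^2-g_{s2}^2-g_{s3}^2$ has valuation greater than $-0.2$,
we get $v(x_s)>0.5$. So the last two rows are negative. Thus the last two
columns of $A$ agree, $a_{14}=v(x_1)$, and $a_{44}=v(y_4)$. The last
display, for $s=4$, now says that $\ell(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:four} covers $n \leq 4$. The finite part of
$\Trop(\OO_n)$ is a fan of pure dimension $\binom{n}{2}$, so it remains to
construct the polytope for $n \geq 5$.

By Lemma~\ref{lm:calls} the finite part of $\Trop(\OO_5)$ meets $\Omega$.
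Hence $\Trop(\OO_5) \cap \Omega$ contains a $10$-dimensional polytope
$\Pi$. Let $J$ be the real matrix with ones in the last two columns and
zeroes elsewhere. By Lemma~\ref{lm:five} we have
$A \odot N_{45}(b)=A-bJ$ for $A \in \Pi$. The linear form $\ell$ vanishes
on $\Pi$, whereas $\ell(J)=2$. So the products with $A \in \Pi$ and
$1 \leq b \leq 2$ form a polytope of dimension $11$.

Suppose that for some $n$ we have a $d$-dimensional polytope of products
$P=A \odot B$. Let $P',A',B'$ be obtained by adding a row and a column
with diagonal entry $0$ and all other entries $\infty$. For real
$a_1,\ldots,a_n$ in an interval of sufficiently large numbers, consider
\[ C_{1,n+1}(a_1) \odot \cdots \odot C_{n,n+1}(a_n) \odot P'. \]
Since $P'=A' \odot B'$, Lemma~\ref{lm:calls} shows that this is a product
of two elements of $\Trop(\OO_{n+1})$. It has finite entries and depends
piecewise linearly on $P$ and the $a_r$. Its upper left block is $P$, and
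its last column is $(a_1,\ldots,a_n,0)^\tp$. So these products contain a
polytope of dimension $d+n$, and the theorem follows by induction.
\end{proof}

\section{Other groups and other coordinates} \label{sec:Other}

The only diagonal matrices in $\OO_n$ are the sign matrices used in
Lemma~\ref{lm:product}. When a group has enough diagonal matrices, the
familiar device of generic scaling removes all cancellation.

\begin{prop} \label{prop:torus}
Let $G$ be a matrix group over $\CC$, closed in the space of $n \times n$
matrices. Suppose that $G$ contains a torus $T$ of diagonal matrices on
which the $n$ diagonal entries are pairwise distinct characters. Then
$\Trop(G)$ is a monoid.
\end{prop}

\begin{proof}
Let $g,h \in G(K)$ and $d \in T(\CC)$. If the $(r,s)$-entry $e$ of
$v(g) \odot v(h)$ is finite, then the coefficient of $t^e$ in
$(gdh)_{rs}=\sum_k g_{rk}d_kh_{ks}$ is a non-trivial linear combination of
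the $d_k$. Distinct characters are linearly independent and $T$ is
irreducible, so for generic $d$ none of these coefficients vanishes. Then
$v(gdh)=v(g) \odot v(h)$.
\end{proof}

This contains the case of $\mathrm{SL}_n$ \cite[Proposition~7.1]{BDF}. It
also applies, in a basis of weight vectors, to the symplectic groups and
to $\mathrm{G}_2$, $\mathrm{E}_6$, and $\mathrm{E}_7$ in dimensions $7$,
$27$, and $56$.

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
The case $h=0$ is Theorem~\ref{thm:main}. For $m \leq 1$, apply
Proposition~\ref{prop:torus} to the torus that scales each pair
$(y_j,z_j)$ by $(\lambda_j,\lambda_j^{-1})$. By passing to block diagonal
matrices, all remaining cases reduce to $m=2$ and $h=1$.

Order the coordinates as $y_1,x_1,x_2,z_1$. A matrix with blocks of sizes
$1,2,1$ of the form
\[ \begin{bmatrix} \alpha&\xi^\tp&0\\ 0&R&\eta\\ 0&0&\beta \end{bmatrix} \]
preserves the form exactly when $R \in \OO_2$, $\alpha\beta=1$,
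$\eta \cdot \eta=0$, and $\xi=-\alpha R^\tp \eta$. Suppose that $\alpha$
and both entries of $\eta$ have valuation $0$, and that all entries of $R$
have valuation $-b<0$. With $u,\bar u$ as in Example~\ref{ex:W}, the
vector $\eta$ is a multiple of $u$ or $\bar u$. The matrix $R^\tp$
permutes these two vectors up to factors $\lambda^{\pm1}$ with
$v(\lambda)=b$. So the entries of $\xi$ both have valuation $b$ or both
have valuation $-b$, and either can occur. Take the first option with
$b=1$, and multiply its valuation on the right by $N_{23}(1)$, which also
lies in the tropicalised group. The product has the same shape with $b=2$,
but with entries $0$ in the place of $\xi$. Hence it does not lie in the
tropicalised group.
\end{proof}

\section{Zero patterns} \label{sec:Patterns}

The pattern of a matrix in $\OO_n(\CC)$ is its valuation, so it lies in
the non-negative part of $\Trop(\OO_n)$. We first compare such patterns
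with gossip.

\begin{lm} \label{lm:columns}
Let $A \in G_n$ have a zero entry off the diagonal. Then two columns of
$A$ have their zero entries in the same rows.
\end{lm}

\begin{proof}
Replacing all positive entries by $\infty$ is a homomorphism for $\odot$
on $[0,\infty]^{n \times n}$. It maps $A$ to a non-empty product of calls
$C_{kl}(0)$, and the last of these makes columns $k$ and $l$ equal.
\end{proof}

\begin{prop} \label{prop:nonneg}
For $n \geq 4$ the set $\Trop(\OO_n) \cap [0,\infty]^{n \times n}$ is not
contained in the set $\Sym(n) \cdot G_n$ of row permutations of elements
of $G_n$.
\end{prop}

\begin{proof}
Multiplication by the unit quaternion $(0,1,1,1)/\sqrt3$ is a real
orthogonal matrix with zeroes exactly on the diagonal. Add an identity
block of size $n-4$. The result is not monomial, and its columns have
pairwise distinct supports. Both properties survive row permutations, so
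Lemma~\ref{lm:columns} excludes its pattern.
\end{proof}

For Theorem~\ref{thm:patterns} we store a rigid configuration of vectors
in a zero pattern, an idea used by Hall and Severini \cite{HS}. Our eleven
vectors are taken from the thirteen of Yu and Oh \cite{YO}.

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
It suffices to treat $n=99$, since we can add an identity block. Let
$V \subseteq \RR^3$ consist of the three vectors $e_k$, the six vectors
$e_k \pm e_l$ with $k<l$, and the two vectors $(1,1,\pm1)$. Of the $55$
pairs in $V$, exactly $18$ are perpendicular.

We build a real matrix with rows labelled by $V$ and with $3+37+11=51$
columns. In row $w$ the first three entries are those of $\epsilon w$,
where $\epsilon>0$ is small. Each non-perpendicular pair $\{w,w'\}$ gets a
column with entries $\epsilon$ and $-\epsilon\, w \cdot w'$ in these two
rows and zeroes elsewhere. Finally, each row gets a column of its own, used
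to make its length $1$. The rows are orthonormal, so we can add $40$ rows
to obtain an orthogonal matrix $[M_0 \ M_1]$, where $M_0$ consists of the
first three columns and $M_1$ of the other $48$. Note that perpendicular
elements of $V$ label rows of $M_1$ with disjoint supports. The two
matrices of the theorem are
\[
g:=\begin{bmatrix} M_1&M_0&0\\ 0&0&I_{48} \end{bmatrix}
\quad\text{and}\quad
h:=\begin{bmatrix} I_{48}&0\\ 0&M_0^\tp\\ 0&M_1^\tp \end{bmatrix}.
\]

Suppose that the product of their patterns is the pattern of an orthogonal
matrix over a field $F$, which we may take algebraically closed. That
matrix has the form
$\left[\begin{smallmatrix} P&X\\ 0&Q \end{smallmatrix}\right]$, where $P$
and $Q^\tp$ have the pattern of $M_1$. For $w,w' \in V$ we have
$X_{ww'} \neq 0$ exactly when the supports of $w$ and $w'$ meet.

The columns of $P$ are orthonormal, so their orthogonal complement $E$ in
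$F^{51}$ is non-degenerate of dimension $3$. For $w \in V$ let $\alpha_w$
be the orthogonal projection to $E$ of the standard basis vector labelled
$w$, and let $\beta_w \in E$ be the column of $X$ labelled $w$. Then
$\alpha_w \cdot \beta_{w'}=X_{ww'}$, and for perpendicular $w,w'$ we have
\[ \alpha_w \cdot \alpha_{w'}=-(PP^\tp)_{ww'}=0, \qquad
\beta_w \cdot \beta_{w'}=-(Q^\tp Q)_{ww'}=0. \]
The matrix $(\alpha_{e_k} \cdot \beta_{e_l})_{kl}$ is diagonal and
invertible. Hence the $\alpha_{e_k}$ form an orthogonal basis of $E$, and
$\beta_{e_k}$ is a non-zero multiple of $\alpha_{e_k}$. Rescale this basis
to an orthonormal one. In the resulting coordinates $\alpha_w$ and
$\beta_w$ have the same support as $w$.

Write $\alpha_{(1,1,1)}=(a,b,c)$. Perpendicularity shows first that
$\alpha_{e_1-e_2}$ is proportional to $(b,-a,0)$, and then that
$\alpha_{e_1+e_2}$ is proportional to $(a,b,0)$. In the same way
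$\alpha_{e_1+e_3}$ and $\alpha_{e_2+e_3}$ are proportional to $(a,0,c)$
and $(0,b,c)$. The vector $\alpha_{(1,1,-1)}$ is perpendicular to
$(b,-a,0)$, so it is proportional to some $(a,b,z)$. It is also
perpendicular to $(a,0,c)$ and $(0,b,c)$, which gives $a^2=-cz=b^2$. Hence
the two vectors $\alpha_{e_1 \pm e_2}$ are proportional to $(1,1,0)$ and
$(1,-1,0)$, in some order. The same holds for $\beta_{e_1 \pm e_2}$. So
$X_{ww'}=0$ for some $w,w' \in \{e_1 \pm e_2\}$, although their supports
meet. This is a contradiction.
\end{proof}

\begin{re}
For a generic diagonal unitary matrix $d$, the unitary matrix $gdh$ does
have the product pattern. Thus patterns of unitary matrices form a monoid,
and patterns of orthogonal matrices do not. That the two classes of
patterns differ was first shown in \cite{HS}.
\end{re}

\section{One hundred and twenty-eight gossipers} \label{sec:Homology}

We detect homology of $\Sigma_n$ through the fixed points of a group of
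symmetries, as Kahn, Saks, and Sturtevant did for complexes of graphs
\cite{KSS}. The tool is the following consequence of Smith theory and the
Lefschetz formula; see Oliver \cite{Oliver}.

\begin{quote}
Let a finite group $H$ act simplicially on a finite complex $X$ whose
reduced homology over $\FF_p$ vanishes. If $H$ has a normal $p$-subgroup
$P$ with $H/P$ cyclic, then the fixed set $X^H$ has Euler characteristic
$1$.
\end{quote}

\noindent
Indeed, $X^P$ is again $\FF_p$-acyclic, hence $\QQ$-acyclic, and
$\chi(X^H)$ is the Lefschetz number of a generator of $H/P$ on $X^P$.

The group $\Sym(n)$ acts on $G_n$ by renaming the gossipers. By
\cite[Theorem~1.1 and Section~2]{BDF}, the finite part of $G_n$ is the
support of a polyhedral fan, and $G_n$ contains every symmetric matrix
over $[0,\infty]$ with zero diagonal that satisfies the triangle
inequalities. Refining the fan by an invariant hyperplane arrangement and
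subdividing barycentrically, we obtain a $\Sym(n)$-invariant triangulation
of $\Sigma_n$.

Set $\mu:=p^j$ and $s:=p^k$, so that $2 \leq \mu<s$ and $n=\mu s^3$. We
let the gossipers live in $s^2$ {\em towns}, each with $s$
{\em households} of $\mu$ members. Let $M(\delta,a,b)$ be the matrix with
zero diagonal whose entry for two distinct gossipers is $\delta$ if they
share a household, $a$ if they share a town but not a household, and $b$
otherwise. The next two lemmas say that everyone can learn all gossip
except that of the other households in town, but that this cannot be done
with a uniform positive loss between towns.

\begin{lm} \label{lm:scheme}
The matrix $M(0,1,0)$ lies in $G_n$.
\end{lm}

\begin{proof}
Label the towns by $(y,z) \in \FF_s^2$ and the households by
$(x,y,z) \in \FF_s^3$. Choose a first and a second member in each
household. In a {\em conference}, a set of gossipers share all they know
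through lossless calls. Hold conferences in the following five rounds:
\begin{enumerate}
\item within each household;
\item among first members with the same $(x,y)$, and among second members
with the same $(x,z)$;
\item among first members with the same $(x-yz,z)$, and among second
members with the same $(x-yz,y)$;
\item as in round (2);
\item as in round (1).
\end{enumerate}
During rounds (2)--(4), information passes from the first member of
$(x,y,z)$ to the first member of $(x',y',z')$ exactly when $x-yw=x'-y'w$
for some $w \in \FF_s$, that is, when $y \neq y'$ or $x=x'$. For second
members the condition is that $z \neq z'$ or $x=x'$. No other information
moves during these rounds. So the five rounds multiply to $M(0,\infty,0)$.
Multiplying by the metric $M(1,1,1)$ gives $M(0,1,0)$.
\end{proof}

\begin{lm} \label{lm:noscheme}
The matrix $M(0,3,1)$ does not lie in $G_n$.
\end{lm}

\begin{proof}
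Suppose that it is a product of calls. Each entry is the least total loss
of a chain of calls, taken in the order of the product, from one gossiper
to the other. In particular, every call between different households has
loss at least $1$. So any two households in different towns are joined by
a direct call of loss exactly $1$.

Fix a household and a town other than its own. Its $\mu$ members make such
calls to all $s$ households of that town. As $s>\mu$, one member makes
such calls to two different households there. These two calls form a chain
of loss $2$ from one of the two households to the other, but the
corresponding entry is $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Now label the gossipers by
$(c,x,\pi) \in \FF_\mu \times \FF_s \times \FF_{s^2}$, where $\pi$ is the
town and $(x,\pi)$ is the household. The permutations
\[ (c,x,\pi) \mapsto (c+f(x,\pi),\ x+f'(\pi),\ \pi+\pi_0), \]
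for arbitrary functions $f,f'$ and constants $\pi_0$, form a $p$-group
$P$. It is normalised by the permutation $\sigma$ that multiplies each
coordinate by a generator of the multiplicative group of its field. Put
$H:=P\langle\sigma\rangle$, so that $H/P$ is cyclic.

Using $P$, we can move any ordered pair of distinct gossipers to a pair
whose first element is $(0,0,0)$ and whose second element has exactly one
non-zero coordinate. A power of $\sigma$ makes that coordinate $1$. Hence
the $H$-invariant matrices with zero diagonal are exactly the
$M(\delta,a,b)$, and $\Sigma_n^H$ is the set of rays spanned by such
matrices in $G_n$.

If $M(\delta,a,b) \in G_n$ and $0 \leq \delta' \leq \delta$, then
\[ M(\delta',a,b)=M(\delta,a,b) \odot M(\delta',\infty,\infty) \in G_n. \]
Moreover, $M(\delta,0,0) \notin G_n$ for $\delta>0$ by
Lemma~\ref{lm:columns}: the non-zero entries in the column of a gossiper
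mark the other members of that gossiper's household, and these sets are
all distinct. So shrinking $\delta$ linearly to zero never produces the
zero matrix. It therefore defines a deformation retraction of $\Sigma_n^H$
onto its intersection with the closed arc of rays with $\delta=0$.

That intersection is a finite union of points and closed intervals. It
contains both ends of the arc, namely the ray of $M(0,0,1)$, which
satisfies the triangle inequalities, and the ray of $M(0,1,0)$, by
Lemma~\ref{lm:scheme}. By Lemma~\ref{lm:noscheme} it is not the whole arc.
Hence $\chi(\Sigma_n^H) \geq 2$, and $\Sigma_n$ is not $\FF_p$-acyclic.
\end{proof}

\section{Open questions} \label{sec:Open}

Theorem~\ref{thm:main} produces one extra dimension. We do not know how
many there are.

\begin{que}
What is the dimension of the monoid generated by $\Trop(\OO_n)$? Is it
$\binom{n}{2}+O(n)$?
\end{que}

The non-negative part of $\Trop(\OO_n)$ is a monoid for $n \leq 4$, and it
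is not for $n \geq 99$. We have made no attempt to optimise the second
bound.

\begin{que}
What is the least $n$ for which $\Trop(\OO_n) \cap [0,\infty]^{n \times n}$
is not a monoid? What is the least $n$ for which the patterns of real
orthogonal matrices do not form a monoid?
\end{que}

The fixed point argument of Section~\ref{sec:Homology} needs $n$ to be a
prime power, and it does not exhibit a cycle.

\begin{que}
Does $\Sigma_n$ have non-zero reduced homology for all large $n$? In which
degrees does homology occur, and is the rational reduced homology ever
non-zero?
\end{que}

\end{document}
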